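\documentclass[12pt]{amsart}

\usepackage{amsfonts, amssymb}

\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\FF{{\mathbb F}}
\def\PP{{\mathbb P}}
\def\CC{{\mathbb C}}
\def\cO{{\mathcal O}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}

\title{On isospectral Calabi-Yau manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give pairs of Calabi-Yau threefolds with holonomy $SU(3)$ whose
Ricci-flat metrics are isospectral on all forms and tensors, but which
have different fundamental groups and different triple intersection
numbers. This answers a question of R.~Rabad\'an and G.~Shiu. We also
obtain isospectral pairs in every dimension $4m-1$, and arbitrarily large
isospectral families in higher dimensions.
\end{abstract}

\maketitle

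\section{Introduction}
In \cite[Section 10]{RS}, R.~Rabad\'an and G.~Shiu asked whether two
different Calabi-Yau manifolds can be isospectral, so that
compactifications on them have the same Kaluza-Klein masses. Flat
isospectral manifolds go back to Milnor \cite{M}, and many are now known,
see \cite{LMR}. Sunada's method \cite{S} produces isospectral projective
manifolds \cite{AKMS,GMMW}, but those constructions do not make the
canonical class trivial. A theorem of Parzanchevski \cite{P} applies to
any Calabi-Yau manifold with a noncyclic fundamental group, but the
isospectral covers that it provides are in general disconnected. To our
knowledge, no connected examples with holonomy $SU(n)$, $n\geq 2$, have
been found.

We construct such examples for $n=3$, and more generally for all
$n\equiv 3\pmod 4$. They are the quotients of one intersection of diagonal
quadrics by two groups of order $32$, of which only one is abelian. The
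two groups have the same involutions, and as in \cite{BH} this reduces
the freeness of both actions to that of a common subgroup. The main point
is to choose the quadrics so that they have an antiholomorphic symmetry.
This is an isometry of the Ricci-flat metric, and together with the sign
changes of coordinates it conjugates one group to the other, one coset at
a time. Diagonal equations of odd prime degree then give arbitrarily many
mutually isospectral Calabi-Yau manifolds with distinct fundamental groups.
All calculations can be checked by hand.

The final section relates the examples to the known lists of free actions
and says which cases remain open.

\section{Construction}
By a Calabi-Yau $n$-fold we mean a connected complex projective manifold
of dimension $n$ with a Ricci-flat K\"ahler metric of holonomy exactly
$SU(n)$. We call two of them \emph{isospectral} if their Hodge Laplacians
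on forms of each bidegree, and their Lichnerowicz Laplacians on tensors of
each rank, have the same eigenvalues with the same multiplicities.

We will use the following version of Sunada's theorem \cite{S}. The proof
is the usual one, and we include it because we allow antiholomorphic maps.

\begin{lemma}\label{sunada}
Let $X\subset\PP^{N-1}$ be a smooth complete intersection of odd dimension
$n\geq3$ with trivial canonical class. Let $\Gamma$ be a finite group of
linear or antilinear projective transformations that preserve $X$. Let
$H_1,H_2\subset\Gamma$ be subgroups of linear transformations that act
freely on $X$, and suppose that some bijection $H_1\to H_2$ takes every
element to one of its conjugates in $\Gamma$. Then $X/H_1$ and $X/H_2$ are
isospectral Calabi-Yau $n$-folds with fundamental groups $H_1$ and $H_2$.
\end{lemma}

\begin{proof}
By \cite{Y}, the class $c_1(\cO_X(1))$ contains a unique Ricci-flat
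K\"ahler form $\omega$. For $\gamma\in\Gamma$ linear, $\gamma^*\omega$ is
such a form, and for $\gamma$ antilinear, $-\gamma^*\omega$ is. Hence
$\Gamma$ acts by isometries, and the metric descends to both quotients.

By the Lefschetz hyperplane theorem, $X$ is simply connected and
$h^{q,0}(X)=0$ for $0<q<n$. The decomposition theorem \cite{B1} then shows
that its holonomy is $SU(n)$. If an automorphism without fixed points acts
on $H^n(X,\cO_X)$ by $\lambda$, the holomorphic Lefschetz formula gives
$1+(-1)^n\lambda=0$, so $\lambda=1$. Thus the holomorphic volume form
descends to $X/H_j$, whose holonomy is therefore also $SU(n)$.

We let $\Gamma$ act on real tensors by pullback. On forms of a fixed
bidegree we let it act by pullback, followed by complex conjugation for the
antilinear elements. These actions commute with the Laplacians, so every
eigenspace $E$ on $X$ is a finite-dimensional real representation of
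$\Gamma$. The corresponding eigenspace on $X/H_j$ is $E^{H_j}$, of real
dimension
$$
\frac1{|H_j|}\sum_{\gamma\in H_j}{\rm Tr}(\gamma,E).
$$
By assumption this number does not depend on $j$.
\end{proof}

All our varieties have the following form. Let $p$ be a prime and let
$N=pr$. We call a linear subspace $C\subset\CC^N$ of codimension $r$
\emph{admissible} if each of its nonzero vectors has more than $r$ nonzero
coordinates. Equivalently, $C\cap E_S=0$ for every set $S$ of $r$ indices,
where $E_S$ is the space of vectors supported on $S$. We put
$$
X_C=\{(x_1:\ldots:x_N)\in\PP^{N-1}\ :\ (x_1^p,\ldots,x_N^p)\in C\}.
$$

\begin{lemma}\label{diagonal}
If $C$ is admissible, then $X_C$ is a smooth complete intersection of
dimension $N-r-1$ with trivial canonical class. Let $H$ be a finite
$p$-group of projective transformations that preserve $X_C$. Suppose that
every element of order $p$ in $H$ is diagonal, with eigenspaces of
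dimension $r$. Then $H$ acts freely on $X_C$.
\end{lemma}

\begin{proof}
Write $C$ as the kernel of an $r\times N$ matrix with columns $v_j$. Any
$r$ of these columns are independent. The Jacobian matrix of the equations
of $X_C$ has columns $px_j^{p-1}v_j$. Every point of $X_C$ has more than
$r$ nonzero coordinates, so this matrix has rank $r$. The degrees of the
equations add up to $N$, so the canonical class is trivial.

A nontrivial stabilizer in $H$ would contain an element of order $p$. The
fixed points of such an element have at most $r$ nonzero coordinates, so
they are not on $X_C$.
\end{proof}

We first take $p=2$ and $N=8m$ with $m\geq1$. The coordinates are
$x_{s,j}$ with $1\leq s\leq m$ and $0\leq j\leq7$, and we write $y_{s,j}$
for their squares. Set
$$
Q(y_0,y_1,y_2,y_3)=
\begin{pmatrix} y_0+y_2& y_1-y_3\\ y_1+y_3& y_0-y_2\end{pmatrix}
=\sum_{j=0}^3y_jP_j .
$$
The matrices $P_j$ are invertible, and $y_j=\frac12{\rm Tr}(P_j^{-1}Q)$.
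Let $Q'$ be the $2\times2m$ matrix made of the blocks
$Q(y_{s,0},\ldots,y_{s,3})$, and let $Q''$ be made of the blocks
$Q(y_{s,4},\ldots,y_{s,7})$. For a $2m\times2m$ matrix $M$, the equation
$$
Q'=Q''M
$$
defines a subspace $C_M\subset\CC^{8m}$ of codimension $4m$. We will
require that
\begin{equation}\label{real}
\overline M=JM,\qquad J={\rm diag}(1,-1,\ldots,1,-1).
\end{equation}

\begin{lemma}\label{quadrics}
For a general $M$ that satisfies \eqref{real}, the space $C_M$ is
admissible.
\end{lemma}

\begin{proof}
The solutions of \eqref{real} are a real form of the space of all
matrices, so they are Zariski dense in it. We may therefore take $M$ to be
a general complex matrix. We identify $y\in\CC^{8m}$ with the $2\times4m$
matrix $(Q'|Q'')$. Then $C_M$ consists of the matrices whose rows lie in
$U=\{(vM,v)\}$, which is a general subspace of dimension $2m$ in
$\CC^{4m}$. Fix a set $S$ of $4m$ indices.

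The row spaces of the rank two matrices in $E_S$ form a family of
dimension at most $4m-1$. To contain a given plane is a condition of
codimension $4m$ on $U$, so a general $U$ contains none of them.

A rank one matrix is a product $uv$ of a column $u$ and a row $v$. For
$u\neq0$ let $W_u=\{v: uv\in E_S\}$. This space is a direct sum of
contributions from the $2m$ blocks. Suppose that $d$ of the four indices
of a block lie in $S$. If $d=4$, the block contributes all of $\CC^2$. If
$d\leq1$, it contributes zero, since the $P_j$ are invertible. If $d=2$ or
$d=3$, it contributes at most a line, since a missing index $j$ imposes the
nontrivial equation $vP_j^{-1}u=0$ on that block of $v$. Moreover, for
$d=2$ the contribution is zero for all but finitely many $u\in\PP^1$,
because a pencil with an invertible member has only finitely many singular
members.

In each case the contribution has dimension at most $d/2$, so
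$\dim W_u\leq2m$. If $S$ is a union of blocks, then $W_u$ does not depend
on $u$. Otherwise $\dim W_u\leq 2m-1$ for all but finitely many
$u\in\PP^1$. In both cases the union of the $\PP W_u$ has dimension at most
$2m-1$ in $\PP^{4m-1}$, and a general $\PP U$ misses it. Hence
$C_M\cap E_S=0$.
\end{proof}

We fix such an $M$ and write $X=X_{C_M}$. The transformations below act in
the same way for every $s$, so we omit $s$ from the notation. Define
$$
\begin{array}{l}
g(x)=(x_1,\,x_0,\,x_3,\,-x_2,\,x_5,\,x_4,\,x_7,\,-x_6),\\
h(x)=(x_2,\,ix_3,\,x_0,\,ix_1,\,x_6,\,ix_7,\,x_4,\,ix_5),\\
\theta(x)=(\bar x_0,\,\bar x_1,\,\bar x_2,\,\bar x_3,\,
\bar x_6,\,\bar x_7,\,\bar x_4,\,\bar x_5).
\end{array}
$$
We identify the index $j=t_1+2t_2+4t_3$ with $t=(t_1,t_2,t_3)\in\FF_2^3$.
For a function $\varphi:\FF_2^3\to\FF_2$, we denote by $[\varphi]$ the
transformation that multiplies $x_t$ by $(-1)^{\varphi(t)}$. Let $\Gamma$
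be the group of transformations of $\PP^{8m-1}$ generated by $g$, $h$,
$\theta$ and all $[\varphi]$.

\begin{proposition}\label{pair}
The group $\Gamma$ is finite and preserves $X$. Put $g'=[t_2t_3]g$ and
consider the subgroups
$$
K=\langle[t_1],[t_2],[t_3]\rangle,\qquad
H_1=\langle K,g,h\rangle,\qquad H_2=\langle K,g',h\rangle .
$$
Then $H_1\cong(\ZZ/4\ZZ)^2\times\ZZ/2\ZZ$, while $H_2$ is nonabelian of
order $32$. Both act freely on $X$, and there is a bijection $H_1\to H_2$
that takes every element to one of its conjugates in $\Gamma$.
\end{proposition}

\begin{proof}
Every element of $\Gamma$ is a monomial matrix whose nonzero entries are
powers of $i$, possibly composed with complex conjugation. Hence $\Gamma$
is finite. The sign changes do not affect $(Q'|Q'')$, the map $g$
interchanges its two rows, and $h$ changes the sign of its second row. The
map $\theta$ replaces it by $(\overline{Q'}\,|\,\overline{Q''}J)$. In view
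of \eqref{real}, all of them preserve the equation $Q'=Q''M$.

Conjugation by $g$, $h$ and $\theta$ acts on $[\varphi]$ by the
substitutions $t_1\mapsto t_1+1$, $t_2\mapsto t_2+1$ and
$t_2\mapsto t_2+t_3$ respectively. From the definitions we also get the
following identities of maps of $\CC^{8m}$:
\begin{equation}\label{relations}
\begin{gathered}
g^2=g'^2=[t_2],\qquad h^2=[t_1],\qquad \theta^2=1,\\
gh=i\,hg,\qquad g'h=i\,[t_3]hg',\\
\theta g\theta=[t_1t_3]g,\qquad \theta h\theta=[t_1]h .
\end{gathered}
\end{equation}
For the rest of the proof we work in $\Gamma$, where scalars are trivial.
The group $K\cong(\ZZ/2\ZZ)^3$ commutes with $g$, $h$ and all sign
changes, and it is normalized by $\theta$. By \eqref{relations},
$$
H_1=K\cup Kh\cup Kg\cup Kgh,\qquad H_2=K\cup Kh\cup Kg'\cup Kg'h .
$$
In each group the four cosets are distinct, since they permute the
coordinates differently. We see that $H_1$ is the direct product of
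$\langle g\rangle$, $\langle h\rangle$ and $\langle[t_3]\rangle$, and that
$H_2$ has order $32$ and contains the nontrivial commutator $[t_3]$.

All elements of one coset have the same square. The squares on the three
nontrivial cosets are $[t_1]$, $[t_2]$, $[t_1+t_2]$ for $H_1$, and $[t_1]$,
$[t_2]$, $[t_1+t_2+t_3]$ for $H_2$. Thus the involutions of either group
lie in $K$. They have the form $[\ell]$ for a nonzero linear function
$\ell$, so their eigenspaces have dimension $4m$. By Lemma \ref{diagonal},
both actions are free.

Finally, let $f=[t_1t_2t_3]$. We have
$$
fgf^{-1}=g',\qquad f(gh)f^{-1}=[(t_1+t_2+1)t_3]gh,
$$
and \eqref{relations} gives $\theta(gh)\theta^{-1}=[t_1t_3+t_1]gh$.
Consequently,
$$
(f\theta)(gh)(f\theta)^{-1}=[t_1+t_3]\,g'h .
$$
The required bijection is the identity on $K\cup Kh$, conjugation by $f$ on
$Kg$, and conjugation by $f\theta$ on $Kgh$.
\end{proof}

\begin{corollary}\label{main}
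For every $m\geq1$, the quotients $Y_1=X/H_1$ and $Y_2=X/H_2$ are
isospectral Calabi-Yau manifolds of dimension $4m-1$. The fundamental group
of $Y_1$ is abelian and that of $Y_2$ is not. For $m=1$ they are threefolds
with $h^{1,1}=1$ and $h^{1,2}=3$, and the ample generators $L_j$ of
$H^2(Y_j,\ZZ)$ modulo torsion satisfy
$$
L_1^3=32,\qquad L_2^3=4 .
$$
\end{corollary}

\begin{proof}
The first two statements follow from Lemmas \ref{sunada} and
\ref{diagonal} and Proposition \ref{pair}. Let $m=1$. Then
${\rm Pic}(X)$ is generated by $\cO(1)$, and $X$ has degree $16$ and Euler
characteristic $-128$. So $Y_j$ has $h^{1,1}=1$ and Euler characteristic
$-4$, which gives $h^{1,2}=3$.

We have $H^2(Y_j,\ZZ)={\rm Pic}(Y_j)$. Therefore $L_j$ pulls back to
$\cO(k)$, where $k$ is the least positive integer for which $\cO(k)$ has an
$H_j$-linearization, and $L_j^3=16k^3/32$. Let
$\widetilde H_j\subset GL(8,\CC)$ be generated by the scalar $i$ and by the
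matrices that define $H_j$. Its scalars are the powers of $i$. A
linearization of $\cO(k)$ exists if and only if the character
$\lambda\mapsto\lambda^k$ of these scalars extends to $\widetilde H_j$.
This happens if and only if it is trivial on the scalars that lie in the
commutator subgroup. By \eqref{relations}, the commutator subgroup is
$\{\pm1,\pm i\}$ for $j=1$ and $\{\pm1,\pm i[t_3]\}$ for $j=2$. Hence $k=4$
and $k=2$ respectively.
\end{proof}

The threefolds can be written down explicitly. For $m=1$ the solutions of
\eqref{real} are $M=Q(z,w,\bar z,-\bar w)$ with $z,w\in\CC$, and
$X\subset\PP^7$ is given by
$$
\begin{array}{l}
x_0^2= z\,x_4^2+w\,x_5^2+\bar z\,x_6^2+\bar w\,x_7^2\\
x_1^2= w\,x_4^2+z\,x_5^2+\bar w\,x_6^2+\bar z\,x_7^2\\
x_2^2= \bar z\,x_4^2-\bar w\,x_5^2+z\,x_6^2-w\,x_7^2\\
x_3^2= -\bar w\,x_4^2+\bar z\,x_5^2-w\,x_6^2+z\,x_7^2.
\end{array}
$$
Admissibility means that all minors of the matrix on the right are nonzero.
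This matrix represents right multiplication by $M$, and the adjugate of $M$
is $Q(z,-w,-\bar z,\bar w)$. So the minors of sizes $1$, $3$ and $4$ are
nonzero when $zw\det M\neq0$. Up to sign and conjugation, the minors of
size $2$ are
\begin{gather*}
z^2-w^2,\quad z^2+\bar w^2,\quad z^2-\bar z^2,\quad w^2-\bar w^2,\\
|z|^2\pm|w|^2,\quad zw\pm\bar z\bar w,\quad z\bar w\pm\bar zw .
\end{gather*}
For example, one can take $z=1+2i$ and $w=1+3i$.

\medskip
To obtain more than two isospectral manifolds, we pass to an odd prime $p$.
Let $A=\FF_p^k$ with $k\geq2$, and let $A^*$ be the dual vector space. We
take $N=p^{2k}$ and $r=p^{2k-1}$, and we index the standard basis of
$\CC^N$ as $e_{b,\chi}$ with $b\in A$ and $\chi\in A^*$. The group $A$ acts
on $\CC^N$ by translating $b$.

\begin{lemma}\label{fourier}
There exists an admissible $A$-invariant subspace $C\subset\CC^N$.
\end{lemma}

\begin{proof}
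Write $y\in\CC^N=\CC^A\otimes\CC^{A^*}$ as $\sum_\psi\psi\otimes y_\psi$,
where $\psi$ runs over the complex characters of $A$. Choose general
subspaces $C_\psi\subset\CC^{A^*}$ of codimension $p^{k-1}$, and let $C$ be
the set of $y$ with $y_\psi\in C_\psi$ for all $\psi$. This space is
invariant and has codimension $r$.

Fix a set $S$ of $r$ indices and a nonempty set $T$ of characters. Let
$F_T$ be the space of $y$ with $y_\psi=0$ for $\psi\notin T$. We bound
$\dim(E_S\cap F_T)$ by the trace argument for the discrete uncertainty
principle, cf.\ \cite{DS}. Let $\pi_S$ and $\pi_T$ be the orthogonal
projections onto $E_S$ and $F_T$. All diagonal entries of $\pi_T$ equal
$|T|/p^k$. The operator $\pi_S\pi_T\pi_S$ is positive semidefinite and is
the identity on $E_S\cap F_T$, so
$$
\dim(E_S\cap F_T)\leq{\rm Tr}(\pi_S\pi_T\pi_S)=r|T|/p^k=p^{k-1}|T| .
$$
Thus the points of $\PP(E_S\cap F_T)$ with $y_\psi\neq0$ for all
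$\psi\in T$ form a variety of dimension less than $p^{k-1}|T|$. For each
such point, $y\in C$ is a condition of codimension $p^{k-1}|T|$ on the
collection $(C_\psi)$. Hence a general $C$ contains none of them. Since
there are finitely many $S$ and $T$, a general $C$ is admissible.
\end{proof}

We fix such a $C$. The variety $X_C$ is preserved by the finite group
$\Gamma'$ of projective transformations generated by $A$ and by the
diagonal matrices whose entries are powers of $\zeta=e^{2\pi i/p}$.

Let $c:A\times A\to A$ be the symmetric cocycle that records the carries in
the addition of $(\ZZ/p^2\ZZ)^k$ in base $p$. For an alternating bilinear
map $\beta:A\times A\to A$, let $G_\beta$ be the set $A\times A$ with the
group law
$$
(u,a)(u',a')=(u+u'+c(a,a')+\beta(a,a'),\ a+a').
$$
In particular, $G_0\cong(\ZZ/p^2\ZZ)^k$. The cocycle identity for $c+\beta$
shows that
$$
\rho_\beta(u,a)\,e_{b,\chi}
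=\zeta^{\chi(u+c(a,b)+\beta(a,b))}\,e_{a+b,\chi}
$$
defines a representation of $G_\beta$.

\begin{proposition}\label{many}
The representation $\rho_\beta$ embeds $G_\beta$ into $\Gamma'$, and its
image acts freely on $X_C$. For all $(u,a)$, the elements $\rho_\beta(u,a)$
and $\rho_0(u,a)$ are conjugate in $\Gamma'$. The groups $G_\beta$ and
$G_{\beta'}$ are isomorphic only if $\beta$ and $\beta'$ lie in the same
orbit of $GL(A)$.
\end{proposition}

\begin{proof}
If $a\neq0$, then $\rho_\beta(u,a)$ is not diagonal. If $u\neq0$, then
$\rho_\beta(u,0)$ is diagonal with $p$ eigenspaces of dimension $r$. So the
map to $\Gamma'$ is injective. Since $\beta$ vanishes on pairs of
proportional vectors, the powers of an element are the same in $G_\beta$ as
in $G_0$. In particular,
\begin{equation}\label{power}
(u,a)^p=(a,0).
\end{equation}
Hence the elements of order $p$ lie in $A\times0$, and the action is free
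by Lemma \ref{diagonal}.

For $a=0$ the elements $\rho_\beta(u,a)$ and $\rho_0(u,a)$ are equal. For
$a\neq0$, pick $\ell\in A^*$ with $\ell(a)=1$ and define
$\delta\in\Gamma'$ by
$$
\delta\,e_{b,\chi}=\zeta^{\ell(b)\chi(\beta(a,b))}e_{b,\chi}.
$$
Replacing $b$ by $a+b$ increases the exponent by $\chi(\beta(a,b))$.
Therefore $\delta\rho_0(u,a)\delta^{-1}=\rho_\beta(u,a)$.

An isomorphism $G_\beta\to G_{\beta'}$ preserves the subgroup $A\times0$ of
$p$-th powers. By \eqref{power}, it induces the same map $\phi\in GL(A)$ on
this subgroup and on the quotient. The commutator of $(u,a)$ and $(u',a')$
in $G_\beta$ is $(2\beta(a,a'),0)$. As $p$ is odd, we get
$\phi\beta(a,a')=\beta'(\phi a,\phi a')$.
\end{proof}

\begin{corollary}\label{families}
For every odd prime $p$ and every $k\geq3$, there are more than
$p^{k^2(k-3)/2}$ mutually isospectral Calabi-Yau manifolds of dimension
$(p-1)p^{2k-1}-1$ with pairwise nonisomorphic fundamental groups.
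\end{corollary}

\begin{proof}
This dimension is odd, so Lemma \ref{sunada} applies to the quotients
$X_C/G_\beta$ by Proposition \ref{many}. There are $p^{k^2(k-1)/2}$ maps
$\beta$, and $GL(A)$ has fewer than $p^{k^2}$ elements.
\end{proof}

\section{Comments}
Free actions on intersections of four quadrics in $\PP^7$ were studied in
\cite{B2,BH}, and were listed by computer in \cite{H} and \cite{Br}. Our
groups $H_1$ and $H_2$ occur separately in \cite{H}, with the labels
$(32,21)$ and $(32,2)$. What Proposition \ref{pair} adds in dimension three
is a single threefold that carries both actions and has enough isometries
to match their elements.

The proof of Lemma \ref{sunada} applies to every self-adjoint elliptic
operator that commutes with the action of $\Gamma$. For instance, it covers
the $\bar\partial$-Laplacians with values in the holomorphic tensor
bundles. The Dirac operators of our manifolds, for the spin structures
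given by the holomorphic volume forms, also have equal spectra. Indeed,
these spectra are symmetric about zero, and the square of the Dirac
operator is the Hodge Laplacian on the sum of the spaces of $(0,q)$-forms.

In Corollary \ref{families} all elements of $\Gamma'$ are holomorphic. The
modules $\QQ[\Gamma'/G_\beta]$ have the same character, so the averaging
idempotents of the groups $G_\beta$ are equivalent in $\QQ[\Gamma']$. It
follows that the manifolds $X_C/G_\beta$ also have isomorphic Chow motives
with rational coefficients, compare \cite{AKMS}.

Our method needs a nontrivial fundamental group. It therefore leaves open
the existence of nonisometric isospectral Calabi-Yau manifolds that are
simply connected. This includes K3 surfaces and all other even dimensions,
where $\chi(\cO)=2$ both for a Calabi-Yau manifold and for its universal
cover.

\end{document}
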